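\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qz}{{\mathbb Q}}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\ph}{\varphi}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\sn}{{\mathfrak S_n}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calm}{{\mathcal M}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{{\hfill$\Diamond$}\vspace{1.5ex}}

\title{The cohomology ring of unordered configuration spaces of closed
surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent
Let $\Sigma$ be a closed oriented surface of genus $g\ge1$ and $B_n$ the
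space of $n$-element subsets of $\Sigma$. Topologically, $B_n$ is the
classifying space of the braid group of $\Sigma$ on $n$ strings. Once a
complex structure is chosen, it is also the variety of reduced effective
divisors of degree $n$, an open subset of the symmetric product. The
cohomology ring of the symmetric product has been known since Macdonald
\cite{macdonald}. Our subject is the cohomology ring of $B_n$, always with
rational coefficients.

The additive structure is well understood. After the work of Arnold on the
plane \cite{arnold} and of B\"odigheimer and Cohen on punctured surfaces
\cite{bc}, the Betti numbers of $B_n$ were found by Drummond-Cole and
Knudsen \cite{dck}. Pagaria refined them to mixed Hodge numbers and to
characters of the symplectic group \cite{pagaria2}. As for products,
Fulton and MacPherson, K\v r\'\i\v z and Totaro gave differential algebras
computing the cohomology of ordered configuration spaces of projective
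manifolds \cite{fm}, \cite{kriz}, \cite{totaro}. F\'elix and Tanr\'e
described the invariants of the symmetric group in this model and worked
out the resulting ring for the projective plane \cite{ft}. For the torus
the ring was determined by Pagaria \cite{pagaria1}. It has at most five
generators, and $B_n$ is formal.

For $g\ge2$ one thus has a separate finite computation for each pair
$(g,n)$, but to our knowledge no description of the ring, nor even a list
of generators. We give both, together with the relations, for all $g$ and
$n$.

The answer is in terms of polynomial differential forms on a symplectic
vector space. Put
\[
  \Omega=\qz[x_1,\ldots,x_{2g}]\otimes\ext(a_1,\ldots,a_{2g}),\qquad
  a_k=dx_k,\quad \deg x_k=2,\quad \deg a_k=1 .
\]
Upper indices refer to this degree, while $\Omega_q$ is the space of
$q$-forms. We use
\[
  \omega=\sum_{k=1}^g a_ka_{k+g},\qquad
  \iota=\sum_{k=1}^{2g}x_k\frac{\partial}{\partial a_k},\qquad
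  \Lambda=\sum_{k=1}^g\frac{\partial}{\partial a_{k+g}}
  \frac{\partial}{\partial a_k},\qquad \lambda=\iota\omega ,
\]
and we set
\[
  Z=\{\alpha\in\Omega\mid\omega\,d\alpha=0\},\qquad
  M=\{\gamma\in\Omega\mid d\gamma=0,\ \omega\gamma=0\}.
\]
Then $Z$ is a subring of $\Omega$ containing $\omega\,d\Omega$ as an ideal.
Let $R=Z/\omega\,d\Omega$, and let $\tilde R=R\oplus\zeta R$ be obtained by
adjoining an exterior generator $\zeta$ of degree $3$.

\begin{theorem}\label{ring}
Let $g,n\ge1$ and $c=n+g-1$. There is a surjection of graded rings
$\tilde R\to H^*(B_n)$, which is bijective in degrees $<n$ and zero in
degrees $>n+1$. In degree $n$ its kernel is the image of the injective map
\[
  \rho_n:M^{n-1}\to\tilde R^n,\qquad
  \rho_n(\gamma)=4c\,\iota\gamma-4\omega\,\iota\Lambda\gamma
  +(\zeta-\lambda)(c-2d\iota)\Lambda\gamma .
\]
In degree $n+1$ its kernel is that of the surjective map
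\[
  \tau_n:\tilde R^{n+1}\to
  \frac{\Omega^{n-1}}{d\Omega^n+\omega\Omega^{n-3}},\qquad
  \tau_n(\alpha+\zeta\beta)=\Lambda(Q\alpha+\lambda Q\beta)+4\iota\beta ,
\]
where $Q=1-\frac2c\,\iota d$.
\end{theorem}

So cup products are wedge products, and $n$ enters only through the
relations in the two top degrees. To pass to generators and relations put
$X=d\Omega_0$ and $Y=\iota M_g$. Let $F$ be the free graded commutative
algebra on $X\oplus Y$ and $\ev:F\to Z$ the map given by multiplying
forms. We write $[f]\in F$ for the generator $df$.

\begin{theorem}\label{presentation}
Let $g\ge2$.

\noindent
{\rm(a)} The ring $H^*(B_n)$ is minimally generated by (bases of) the
spaces $X^m$ with $m\le n$ and $Y^m$ with $m\le n-1$, together with $\zeta$
if $n\ge3$.

\noindent
{\rm(b)} The map $F\to R$ is onto. Its kernel is generated by
\begin{enumerate}
\item[\rm(R1)] $[f_1f_2][f_3]+[f_2f_3][f_1]+[f_3f_1][f_2]$ for
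  $f_1,f_2,f_3\in\Omega_0$,
\item[\rm(R2)] $\sum_{k=1}^g[x_k][x_{k+g}][f]$ for $f\in\Omega_0$,
\item[\rm(R3)] the elements of $\ker(\ev)$ in $X\cdot Y+\ext^gX$,
\item[\rm(R4)] the elements of $\ker(\ev)$ in
  $Y\cdot Y+(\ext^{g-1}X)\cdot Y+\ext^{2g-2}X$.
\end{enumerate}
\end{theorem}

In particular the number of generators is unbounded in $n$, in contrast
with the torus. The length of non-zero products, on the other hand, stays
bounded. Recall that the cup length is the largest number of classes of
positive degree with non-zero product.

\begin{cor}\label{length}
Let $g,n\ge2$. The rational cup length of $B_n$ is
\[
  \min(n,g)\ \text{ if }n\le g+1,\qquad
  g+1\ \text{ if }g+2\le n\le g+4,\qquad
  g+2\ \text{ if }n\ge g+5 .
\]
The space $B_n$ is formal for $n=2$ and is not formal for $n\ge3$.
\end{cor}

That $\tilde R$ gives the cohomology in degrees small compared with $n$ is
to be expected from McDuff's scanning map \cite{mcduff} and Haefliger's
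model for spaces of sections \cite{haefliger}, cf.\ \cite{fth}. What is new
is the structure of this ring and the passage from it to each finite $n$.
We use neither scanning nor the known Betti numbers. The latter come out
again in Section~\ref{sec:hw}.

\section{Notation and method}
Let $H=H^1(\Sigma)$ and let $\nu\in H^2(\Sigma)$ be the class of a point.
Fix a symplectic basis $e_1,\ldots,e_{2g}$ of $H$, with $e_ke_{k+g}=\nu$
for $k\le g$. Letting both $x_k$ and $a_k$ correspond to $e_k$ we have
$\Omega=\Sym H\otimes\ext H$, and $\omega,\lambda,d,\iota,\Lambda$ are
invariant under $\Sp(H)$. On $\Sym^lH\otimes\ext^qH$ there are the usual
identities
\begin{equation}\label{ident}
  d\iota+\iota d=l+q,\qquad [\Lambda,\omega]=g-q,\qquad
  [\Lambda,\iota]=0,\qquad [\Lambda,\lambda]=-\iota .
\end{equation}
The last one follows from the two before it, because multiplication by
$\lambda$ is $[\iota,\omega]$. Also $d\lambda=2\omega$ and
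$\iota\lambda=0$. A form is {\em primitive} if it is killed by $\Lambda$.
For a non-zero primitive $q$-form $\alpha$ we have $\omega^k\alpha\ne0$
exactly when $k\le g-q$. Multiplication by $\omega$ is injective on
$\Omega_q$ for $q<g$, and its kernel on $\Omega_g$ consists of the
primitive forms.

For $e\in H^*(\Sigma)$ let $e^{(i)}\in H^*(\Sigma^n)$ be the pull-back from
the $i$-th factor. The K\v r\'\i\v z model $K_n$ is the graded commutative
algebra generated over $H^*(\Sigma^n)$ by elements $G_{ij}=G_{ji}$
($i\ne j$) of degree one, subject to
\[
  G_{ij}\,(e^{(i)}-e^{(j)})=0,\qquad
  G_{ij}G_{jk}+G_{jk}G_{ki}+G_{ki}G_{ij}=0 .
\]
Its differential $D$ vanishes on $H^*(\Sigma^n)$ and sends $G_{ij}$ to the
class of the diagonal,
\[
  DG_{ij}=\nu^{(i)}+\nu^{(j)}-\sum_{k=1}^g
  \bigl(e_k^{(i)}e_{k+g}^{(j)}+e_k^{(j)}e_{k+g}^{(i)}\bigr).
\]
It is a rational model of the ordered configuration space, compatibly with
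the action of $\sn$ (\cite{kriz}; the equivariant statement is spelled out
in \cite[Theorem~6.3.1]{zakharov}). Hence $U_n=K_n^{\sn}$ is a rational
model of $B_n$, and in particular $H^*(U_n)\simeq H^*(B_n)$ as rings. The
group $\Sp(H)$ will act on $H^*(B_n)$ through this model. This is not the
action of the mapping class group, which in general is not symplectic
\cite{looijenga}.

Let $\calf$ be the free graded commutative algebra on $a_k,p,s,x_k,u$, of
degrees $1,2,1,2,3$. It contains $\Omega$. Define a ring homomorphism
$\ph:\calf\to U_n$ by
\begin{gather*}
  a_k\mapsto\sum_ie_k^{(i)},\qquad p\mapsto\sum_i\nu^{(i)},\\
  s\mapsto\sum_{i<j}G_{ij},\qquad x_k\mapsto\sum_{i<j}G_{ij}e_k^{(i)},
  \qquad u\mapsto\sum_{i<j}G_{ij}\nu^{(i)} .
\end{gather*}
There is also a linear map $N:\calf\to U_n$. To obtain it on a monomial,
expand the image under $\ph$ and keep only those terms in which the index
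sets $\{i\}$, $\{i,j\}$ of the factors are pairwise disjoint. Give $a_k,p$
{\em size} one and $s,x_k,u$ size two, and extend additively to monomials.
Clearly $N$ kills the monomials of size $>n$.

The space $K_n$ is a direct sum over the set partitions of
$\{1,\ldots,n\}$: a monomial in the $G_{ij}$ connects the indices into
blocks, and each block carries one class of $H^*(\Sigma)$. We need two
facts from \cite[Theorem~1 and Sections 2--3]{ft}.
\begin{itemize}
\item[(i)] An invariant element has no component along a partition with a
  block of more than two elements.
\item[(ii)] $N$ maps the monomials of size $\le n$ to a basis of $U_n$.
\end{itemize}

Thus $\ph$ respects products, while $N$ has an obvious kernel. Our method
is to compute the automorphism relating the two. This becomes easy after
an acyclic ideal has been removed, a reduction that is also used in the
additive computation of \cite{pagaria2}.

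\begin{lemma}\label{acyclic}
The image under $N$ of the ideal $(u,p^2)\subset\calf$ is an acyclic
differential ideal of $U_n$.
\end{lemma}
\pf
Let $I\subset K_n$ be the ideal generated by the elements
$G_{ij}\nu^{(i)}$ and $D(G_{ij}\nu^{(i)})=\nu^{(i)}\nu^{(j)}$. It is
spanned by the terms in which $\nu$ is carried by two blocks, or by a block
with more than one element. By (ii), the space in question is $I\cap U_n$.

Filter it by the number of factors $s$ and $x_k$. Differentiating such a
factor lowers this number. The graded differential therefore sends $N(um)$
to $\frac12N(p^2m)$, and is zero on monomials without $u$. Since $u$ and
$p^2$ have the same size, it matches the basis elements containing $u$
bijectively with the remaining ones.
\qed

Let $\bar U_n$ be the quotient of $U_n$ by this ideal, and put
\[
  \cala=\calf/(u,p^2)=\Omega\oplus p\Omega\oplus s\Omega\oplus sp\Omega .
\]
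Both $\ph$ and $N$ induce maps $\cala\to\bar U_n$, for which we keep the
names.

\section{Computation of products}
We first make $\ph$ a map of differential algebras. One has
$(DG_{ij})e_k^{(i)}=e_k^{(i)}\nu^{(j)}+\nu^{(i)}e_k^{(j)}$, whence
$D\ph(x_k)=\ph(pa_k)$. Moreover
\[
  D\ph(s)=(n-1)\ph(p)-\sum_{k=1}^g\sum_{i\ne j}e_k^{(i)}e_{k+g}^{(j)}
  =\ph\bigl((n-1)p-(\omega-gp)\bigr).
\]
The appropriate differential on $\cala$ is thus
\[
  D\alpha=p\,d\alpha\quad(\alpha\in\Omega),\qquad Dp=0,\qquad
  Ds=cp-\omega .
\]
In the next formula $\iota$ and $\Lambda$ act on the coefficients in
$\Omega$ only.

\begin{prop}\label{wick}
We have $\ph=N\circ T$, where $T$ is the linear automorphism of $\cala$
given by
\[
  T(\alpha+s\gamma)=(1+p\Lambda)(\alpha+s\gamma+2\iota\gamma),\qquad
  \alpha,\gamma\in\Omega\oplus p\Omega .
\]
\end{prop}
\pf
Expand the image of a monomial under $\ph$ and sort the terms by the way
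the index sets overlap. If two factors $G_{ij}$ overlap, the term is zero
or has a block of more than two elements. The sum of these terms is
invariant, hence zero by (i).

Among the other terms, the following are zero or lie in the ideal $I$ of
Lemma~\ref{acyclic}: those in which a factor $p$ meets any other factor,
those in which an $a_k$ meets an $x_l$, those in which two factors $a_k$,
$a_l$ meet the factor $s$, those in which three factors $a_k$ meet each
other, and those containing $\nu$ at two indices.

This leaves two kinds of overlap, each occurring at most once. First, one
factor $a_k$ may meet $s$, in either of its two indices. This replaces
$sa_k$ by $2x_k$, and summing over the factors replaces $s\gamma$ by
$2\iota\gamma$. Second, two factors $a_k$, $a_{k+g}$ may meet each other.
This replaces $a_ka_{k+g}$ by $p$, and summing over the pairs gives the
operator $p\Lambda$.

Finally, $T$ is invertible because $T-1$ lowers size.
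\qed

\begin{lemma}\label{dprime}
The differential $D'=TDT^{-1}$ is given on an element of degree $m$ by
\[
  D'(\alpha+p\beta+s\gamma+sp\delta)=
  -\omega\gamma+p\bigl(d\alpha+(n-m)\gamma-\omega\delta\bigr)-sp\,d\gamma
\]
for $\alpha,\beta,\gamma,\delta\in\Omega$.
\end{lemma}
\pf
Define $D'$ by the formula. Then $TD$ and $D'T$ both send $\alpha$,
$p\beta$, $sp\delta$ to $p\,d\alpha$, $0$, $-p\omega\delta$ respectively.
For $\gamma\in\Sym^lH\otimes\ext^qH$, so that $m=2l+q+1$, we find
\begin{align*}
  TD(s\gamma)&=-\omega\gamma-sp\,d\gamma
    +p\bigl(c\gamma-\Lambda(\omega\gamma)-2\iota d\gamma\bigr),\\
  D'T(s\gamma)&=-\omega\gamma-sp\,d\gamma
    +p\bigl((n-m)\gamma-\omega\Lambda\gamma+2d\iota\gamma\bigr).
\end{align*}
By (\ref{ident}) the difference is $p\gamma$ times
$c-(n-m)-(g-q)-2(l+q)=0$.
\qed

Next we compute the cohomology ring of $\cala$. Give
$\Omega\oplus\zeta\Omega$ the differential that equals $c^{-1}\omega d$ on
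$\Omega$ and kills $\zeta$. Its cohomology ring is $\tilde R$. Define
\[
  \Psi:\Omega\oplus\zeta\Omega\to\cala,\qquad
  \Psi(\alpha)=\alpha-\frac1c\,s\,d\alpha,\qquad
  \Psi(\zeta)=\lambda+2sp .
\]
This is a ring homomorphism because $s^2=0$. It commutes with the
differentials, since $D\Psi(\alpha)=c^{-1}\omega\,d\alpha$ and
$D\Psi(\zeta)=2p\omega-2\omega p=0$. Written out,
\begin{equation}\label{psi}
  \Psi(\alpha+\zeta\beta)=\alpha+\lambda\beta
  +\frac1c\,s(\lambda\,d\beta-d\alpha)+2sp\beta .
\end{equation}

\begin{prop}\label{stable}
$\Psi$ induces an isomorphism $\tilde R\simeq H^*(\cala,D)$. Its inverse is
induced by the linear map $\pi$ with
\begin{gather*}
  \pi(\alpha)=\alpha,\qquad\pi(s\gamma)=0,\qquad
  \pi(sp\delta)=\tfrac12(\zeta-\lambda)\delta,\\
  \pi(p\beta)=\tfrac1c\,\omega\beta+\tfrac1{2c}(\zeta-\lambda)\,d\beta .
\end{gather*}
\end{prop}
\pf
We have $D(s\beta)=cp\beta-\omega\beta-sp\,d\beta$. Looking in turn at the
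components in $p\Omega$, $sp\Omega$, $\Omega$ and $s\Omega$, we see from
this and (\ref{psi}) that every element of $\cala$ can be written as
\[
  D(s\beta)+\Psi(\zeta\delta)+\Psi(\alpha)+s\gamma
\]
with unique $\alpha,\beta,\gamma,\delta\in\Omega$. Hence $\Psi$ is
injective, and its image has the acyclic complement
$s\Omega\oplus D(s\Omega)$. The map $\pi$ kills this complement and
satisfies $\pi\Psi=1$.
\qed

\section{The unstable relations}
Let $\cali\subset\cala$ be the span of the monomials of size $>n$. By (ii)
it is the kernel of $N$, so Proposition~\ref{wick} identifies the map of
complexes $\ph$ with
\[
  (\cala,D)\stackrel{T}{\longrightarrow}(\cala,D')\longrightarrow
  (\cala/\cali,D').
\]
In degree $m$ the summands $\Omega$, $p\Omega$, $s\Omega$, $sp\Omega$ have
sizes $m$, $m-1$, $m+1$, $m$. Therefore $\cali^m=0$ for $m<n$,
$\cali^m=\cala^m$ for $m>n+1$, and
\begin{equation}\label{ideal}
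  \cali^n=s\Omega^{n-1},\qquad
  \cali^{n+1}=\Omega^{n+1}\oplus s\Omega^n\oplus sp\Omega^{n-2}.
\end{equation}

\noindent
{\em Proof of Theorem~\ref{ring}.}
The ring homomorphism $\tilde R\to H^*(\bar U_n)\simeq H^*(B_n)$ is the one
induced by $\ph\Psi$. For surjectivity it suffices, by
Proposition~\ref{stable}, to lift each cocycle $z$ of $\cala/\cali$ to a
$D'$-cocycle of $\cala$. We use Lemma~\ref{dprime} and (\ref{ideal}).

If $\deg z<n$, then $D'z$ lies in $\cali^{\le n}\subset s\Omega$. But $D'$
has no component in $s\Omega$, so $D'z=0$. If $\deg z=n$, choose the lift
$\alpha+p\beta+sp\delta$ without component in $s\Omega$. Its differential
$p(d\alpha-\omega\delta)$ lies in $\cali^{n+1}$ and must vanish. If
$\deg z=n+1$, there is a lift $p\beta$, and this is a cocycle.

The kernel of $H^*(\cala,D')\to H^*(\cala/\cali)$ is the image of
$H^*(\cali)$. This settles all degrees but $n$ and $n+1$.

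The cocycles in $\cali^n$ are the $s\gamma$ with $\gamma\in M^{n-1}$. None
of them except zero is a coboundary in $\cala$, again because $D'$ has no
component in $s\Omega$. Now
$T^{-1}(s\gamma)=(1-p\Lambda)(s\gamma-2\iota\gamma)$, so the corresponding
class in $\tilde R$ is
\[
  \pi T^{-1}(s\gamma)=-2\iota\gamma-\frac12(\zeta-\lambda)\Lambda\gamma
  +\frac2c\,\omega\,\iota\Lambda\gamma
  +\frac1c(\zeta-\lambda)\,d\iota\Lambda\gamma
  =-\frac1{2c}\,\rho_n(\gamma).
\]

In degree $n+1$, taking the component in $p\Omega$ identifies
$H^{n+1}(\cala/\cali)$ with
$\Omega^{n-1}/(d\Omega^n+\omega\Omega^{n-3})$. By (\ref{psi}) this
component of $T\Psi(\alpha+\zeta\beta)$ is
\[
  \Lambda\Bigl(\alpha+\lambda\beta
  +\frac2c\,\iota(\lambda\,d\beta-d\alpha)\Bigr)+4\iota\beta .
\]
As $\iota(\lambda\,d\beta)=-\lambda\,\iota d\beta$, this equals
$\tau_n(\alpha+\zeta\beta)$.
\qed

\section{Highest weight vectors}\label{sec:hw}
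Let $A\subset\Omega$ be the ring of closed forms. By the Poincar\'e lemma
$A=\qz\oplus d\Omega$, and there is an exact sequence
\begin{equation}\label{azm}
  0\longrightarrow A\longrightarrow Z\stackrel{d}{\longrightarrow}
  M\longrightarrow0 .
\end{equation}
As a vector space $R=A/\omega\,d\Omega\oplus\iota M$. We now decompose these
spaces under $\Sp(H)$.

For $i\ge0$ and $1\le j\le g$ let $V(i,j)$ be the irreducible
representation whose highest weight is the hook $(i+1,1^{j-1})$. Put
\[
  w=i+j,\qquad r=g-j,\qquad
  \theta=x_1^ia_1\cdots a_j,\qquad\eta=\iota\theta,
\]
\[
  \theta^\sharp=d(\lambda\eta)=2\omega\eta-w\lambda\theta .
\]

\begin{lemma}\label{hw}
The only non-trivial irreducible representations in $\Omega$ are the
$V(i,j)$. A basis of the highest weight vectors of type $V(i,j)$ is
\[
  \omega^k\theta,\quad\omega^k\eta,\quad\omega^k\lambda\theta,\quad
  \omega^k\lambda\eta\qquad(0\le k\le r).
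\]
A basis of the invariants is given by $\omega^k$ $(0\le k\le g)$ and
$\omega^k\lambda$ $(0\le k<g)$.
\end{lemma}
\pf
The primitive part $P_q$ of $\ext^qH$, $0\le q\le g$, has highest weight
$(1^q)$ and occurs $g-q+1$ times in $\ext H$. By the symplectic Pieri rule
\cite{sundaram}, the constituents of $\Sym^lH\otimes P_q$ are obtained by
removing a horizontal strip from $(1^q)$ and then adding one, with $l$
boxes in the two strips together and at most $g$ rows. So only hooks
occur. The representation $V(i,j)$ occurs once for each of
\[
  (q,l)=(j,i),\ (j-1,i+1),\ (j+1,i+1),\ (j,i+2)
\]
with $q\le g$, and the trivial one for $(q,l)=(0,0)$ and $(1,1)$. The total
multiplicities are $4(r+1)$ and $2g+1$.

It remains to see that the listed vectors are independent. For the
invariants use $d(\omega^k\lambda)=2\omega^{k+1}$. The $j$-forms $\theta$
and $\lambda\eta$ are non-zero, and they are primitive by (\ref{ident}).
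Hence $\omega^k\theta$ and $\omega^k\lambda\eta$ are non-zero exactly for
$k\le r$. Furthermore
\begin{align*}
  d(\omega^k\eta)&=w\,\omega^k\theta,&
  \iota(\omega^k\eta)&=k\,\omega^{k-1}\lambda\eta,\\
  d(\omega^k\lambda\theta)&=2\omega^{k+1}\theta,&
  \iota(\omega^k\lambda\theta)&=-\omega^k\lambda\eta .
\end{align*}
So no listed vector is zero. Two of them have the same bidegree in $x$ and
$a$ only if they are $\omega^{k+1}\eta$ and $\omega^k\lambda\theta$ with
$k<r$, and the four formulas show that these are not proportional.
\qed

\begin{prop}\label{table}
Bases for the highest weight vectors and for the invariants are as
follows.
\[
\begin{array}{c|c|c}
  &\text{type }V(i,j)&\text{invariants}\\ \hline
  A/\omega\,d\Omega&\theta,\ \theta^\sharp&1,\ \omega\\
  M&\omega^r\theta,\ \omega^r\theta^\sharp&\omega^g\\
  \Omega/(d\Omega+\omega\Omega)&\eta,\ \lambda\eta&1,\ \lambda
\end{array}
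\]
\end{prop}
\pf
The operator $d$ is exact on the highest weight vectors of type $V(i,j)$,
so the closed ones form a space of dimension $2(r+1)$. Applying $d$ to the
basis of Lemma~\ref{hw} shows that it is spanned by $\omega^k\theta$ and
$\omega^k\theta^\sharp$, $0\le k\le r$. These are therefore a basis. Also
$\omega^{r+1}\theta=0$ and
$\omega^{r+1}\theta^\sharp=d(\omega^{r+1}\lambda\eta)=0$. This gives the
first two rows.

Modulo $d\Omega+\omega\Omega$ the vectors $\theta$ and
$w\lambda\theta=2\omega\eta-\theta^\sharp$ vanish. The vectors $\eta$ and
$\lambda\eta$ survive, since no basis vector is carried into their
bidegrees by $d$ or $\omega$. The column of invariants follows from
$d(\omega^k\lambda)=2\omega^{k+1}$.
\qed

With Theorem~\ref{ring} the table determines $H^*(B_n)$ as a
representation. For instance, for $g=2$ the Betti numbers of $B_3$ are
$1,4,6,11,4$ and those of $B_4$ are $1,4,6,16,24,6$.

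The table also makes the top relations explicit. From (\ref{ident}) we get
$\Lambda(\lambda\theta)=-\eta$, $\Lambda(\omega\eta)=(r+1)\eta$ and
$\iota\theta^\sharp=(w+2)\lambda\eta$. Hence, whenever the argument has
degree $n+1$,
\begin{equation}\label{top}
\begin{gathered}
  \tau_n(\zeta\theta)=3\eta,\qquad
  \tau_n(\theta^\sharp)=(w+2r+2)\eta,\\
  \tau_n(\zeta\theta^\sharp)=(4w+2r+8)\lambda\eta .
\end{gathered}
\end{equation}
The simplest resulting relation is
$(2g+1)\,\zeta a_k=3(2\omega x_k-\lambda a_k)$ in $H^4(B_3)$.

\section{Generators and completeness of the relations}
From now on $g\ge2$. We treat the two ends of (\ref{azm}) as modules over
the exterior algebra $E=\ext(a_1,\ldots,a_{2g})\subset A$, graded by form
degree. Call an $E$-module {\em linearly presented} on a subspace $W$ if it
is generated by $W$ and the relations are generated by those in
$E_1\otimes W$.

\begin{lemma}\label{closed}
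The ring $A$ is the quotient of $\ext X$ by the relations {\rm(R1)}.
\end{lemma}
\pf
Call this quotient $A'$. The map $f\otimes h\mapsto f\,dh$ identifies
$\Omega_1$ with $\Omega_0\otimes\Omega_0$ modulo the Leibniz rule.
Dividing by $d\Omega_0$ makes $f\otimes h$ antisymmetric and turns the
Leibniz rule into (R1). (This is the familiar description of the first
cyclic homology group \cite[Section~2.1]{loday}.) Hence
$A'_2\simeq\Omega_1/d\Omega_0\simeq A_2$.

For $k\ge1$ the kernel of $d$ on $\Sym^kH\otimes E$ is
$d(\Sym^{k+1}H\otimes E)$. Thus $d\Omega$ is linearly presented on $X$. In
particular $X\cdot X=E_1\cdot X$ holds in $A_2$, hence in $A'_2$. So the
part of $A'$ of positive degree is generated by $X$ over $E$. It satisfies
all the linear relations of $d\Omega$, as these live in $A_2$. This
provides an inverse to the map $A'\to A$.
\qed

\begin{lemma}\label{linear}
The $E$-module $M$ is linearly presented on $M_g$.
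\end{lemma}
\pf
We may extend scalars to $\cz$ and restrict to the part $M(i)$ of $M$ of
degree $i$ in $x$. For a Lagrangian subspace $L\subset H$ consider
\[
  \calm_L=\Sym^iL\otimes(\ext^gL\cdot E)\subset\Sym^iH\otimes E .
\]
These forms are killed by multiplication with $L\subset E_1$. So they are
closed and killed by $\omega$, that is, $\calm_L\subset M(i)$.

Let $L$ now be the tautological bundle on the Lagrangian Grassmannian. The
$\calm_L$ are the fibres of a bundle of $E$-modules
$\calm\simeq\Sym^iL\otimes\ext^gL\otimes\ext(H/L)$. The standard resolution
of $\ext(H/L)$ over $E$ gives an exact complex
\[
  \cdots\to{\mathcal W}_2\otimes E\to{\mathcal W}_1\otimes E\to
  {\mathcal W}_0\otimes E\to\calm\to0,
\]
where ${\mathcal W}_t=\Sym^iL\otimes\ext^gL\otimes\Sym^tL$ is placed in
form degree $g+t$. The complex is finite in each form degree. Since
$H/L\simeq L^*$, the dual of the part of $\calm$ of form degree $g+k$ is
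\[
  \calm_{g+k}^*\simeq\Sym^iL^*\otimes\ext^{g-k}L^* .
\]
So the duals of all the terms are sums of Schur functors of $L^*$. By the
Borel--Weil--Bott theorem \cite{bott}, the Schur functor of $L^*$ for a
partition $\mu$ with at most $g$ parts has no higher cohomology, and its
sections form the irreducible representation of highest weight $\mu$. The
functor $\Gamma({\mathcal G})=H^0({\mathcal G}^*)^*$ therefore keeps our
complex exact. It follows that $\Gamma(\calm)$ is linearly presented on its
part of form degree $g$.

It remains to identify $\Gamma(\calm)$ with $M(i)$. By the ordinary Pieri
rule, $\Gamma(\calm_{g+k})$ is the sum of $V(i,g-k)$ if $k<g$, of
$V(i-1,g-k+1)$ if $i,k>0$, and of the trivial representation if $i=0$ and
$k=g$. By Proposition~\ref{table} this is also the decomposition of
$M(i)_{g+k}$.

The inclusion of $\calm$ in the trivial bundle with fibre $M(i)$ gives an
$E$-linear equivariant map $\Gamma(\calm)\to M(i)$. It is non-zero on each
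irreducible summand, because the corresponding summand of $\calm$ is
embedded. The summands in a given form degree are not isomorphic to each
other. So the map is injective, and hence bijective.
\qed

The proof shows what the generators in $Y$ look like: $M_g$ is spanned by
the forms $f(\ell_1,\ldots,\ell_g)\,d\ell_1\cdots d\ell_g$, where the
linear functions $\ell_1,\ldots,\ell_g$ span a Lagrangian subspace.
\vspace{1.5ex}

\noindent
{\em Proof of Theorem~\ref{presentation}.}
We begin with (b). By (\ref{ident}), $d$ maps $Y$ isomorphically onto
$M_g$. So Lemma~\ref{linear} and (\ref{azm}) give $Z=A+E\cdot Y$. With
Lemma~\ref{closed} this shows that $\ev$ is onto.

Let $F'$ be the quotient of $F$ by (R1), (R3) and (R4). By
Lemma~\ref{closed} we may identify the image of $\ext X$ in $F'$ with $A$.
A product of two forms in $Y$ lies in
$Z_{2g-2}=A_{2g-2}+E_{g-1}\cdot Y$, so (R4) allows us to lower the number
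of factors from $Y$ in any monomial with at least two of them. Hence
$F'=A+A\cdot Y$.

Now consider $d\circ\ev:F'/A\to M$. If an element of $X\cdot Y$ evaluates
to a closed form, then it differs from an element of $\ext^gX$ by a
relation (R3). So our map is injective on the image of $X\cdot Y$. Since
$M_{g+1}=E_1\cdot M_g$, we conclude that $X\cdot Y=E_1\cdot Y$ in $F'/A$.
Thus $F'/A$ is generated by $Y$ over $E$, and it satisfies the linear
relations of $M$. By Lemma~\ref{linear} it maps isomorphically to $M$, and
(\ref{azm}) yields $F'\simeq Z$. The ideal $\omega\,d\Omega$ is generated
by the forms $\omega\,df$, which are the relations (R2). This proves (b).

For (a), grade $\tilde R$ by form degree, counting $\zeta$ as a $1$-form.
The generators $X$ and $\zeta$ have form degree $1$, and $Y$ has form
degree $g-1$. A decomposable element has form degree at least $2$. If it
has form degree $g-1$, it is a polynomial in $X$ and $\zeta$, so it has no
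component in $\iota M$. Hence the space of indecomposables of $\tilde R$ is
$X\oplus Y\oplus\qz\zeta$. We have to find the image in this space of the
kernel described in Theorem~\ref{ring}.

If $\gamma\in M^{n-1}$ is a $g$-form, it is primitive and
$\rho_n(\gamma)=4c\,\iota\gamma$. These elements fill $Y^n$. If $\gamma$
is a $q$-form with $q>g$, then $\rho_n(\gamma)$ has form degree
$q-1\ge g$ and is decomposable.

In degree $n+1$ all generators are killed by $\tau_n$. Indeed, the forms in
$X$ and $Y$ are primitive and $Q$ preserves both spaces, while
$\tau_2(\zeta)=\Lambda\lambda=0$. In higher degrees everything is killed.
This leaves the generators listed in (a).
\qed

\section{Cup length and formality}
\noindent
{\em Proof of Corollary~\ref{length}.}
By Proposition~\ref{table}, $A/\omega\,d\Omega$ vanishes in form degrees
$>g+1$, and $\iota M$ in form degrees $>2g-1$. So a product of $g+2$
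elements of $X$ is zero in $R$. A product of $g+2$ elements of $X\cup Y$
with at least one factor from $Y$ has form degree at least $2g$, and is
zero as well. Hence the cup length is at most $g+2$, and a non-zero product
of $g+2$ generators must contain $\zeta$.

All generators other than the $a_k$ have degree at least $3$. Also
$E_{g+1}=\omega E_{g-1}\subset\omega\,d\Omega$. A non-zero product of $g+1$
generators therefore has degree at least $g+3$, which forces $n\ge g+2$.
One of $g+2$ generators has degree at least $g+6$, which forces
$n\ge g+5$.

Conversely take $(i,j)=(0,g)$. The closed $(g+1)$-form $\theta^\sharp$ has
degree $g+3$ and is a sum of products of $g+1$ elements of $X$. We claim
that $\theta^\sharp$ and $\zeta\theta^\sharp$ are non-zero in $H^*(B_n)$ as
soon as their degree is at most $n+1$. In degree $n+1$ this is (\ref{top}),
and in degrees $<n$ there are no relations. In degree $n$ we have $n=g+3$
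or $n=g+6$, whereas $V(0,g)$ occurs in $M^{n-1}$ only for $n=g+1$ and
$n=g+4$. This gives the cup length for $n\ge g+2$, and the upper bound $g$
for $n\le g+1$.

For $n\le g+1$ the product $a_1\cdots a_{\min(n,g)}$ is non-zero, since $M$
vanishes in degrees $<g$. A non-zero product of $n+1$ classes of positive
degree would have to come from $E_{n+1}$. But $\tau_n$ maps this space into
$E_{n-1}\subset d\Omega$, as $n\ge2$. This completes the computation of the
cup length.

Now let $n\ge3$. In $\Omega\oplus\zeta\Omega$ the form $\omega a_1$ is the
coboundary of $cx_1$. Applying $\ph\Psi$, we see that the Massey product
$\langle a_1,\omega,a_1\rangle$ in $H^3(B_n)$ contains
$2cx_1a_1=c\,d(x_1^2)$. By Theorem~\ref{presentation}(a) this class is
indecomposable, while the indeterminacy consists of decomposable classes.
So the Massey product does not contain zero, and $B_n$ is not formal.

For $n=2$ write $U_2=U'\oplus G_{12}U''$, where
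$U'=H^*(\Sigma^2)^{\mathfrak S_2}$ and $U''\simeq H^*(\Sigma)$. By
Theorem~\ref{presentation}(a) the cohomology is generated by the classes
$a_k$, which lie in $U'$. Hence $D$ is injective on $G_{12}U''$. The
projection $U_2\to U'/D(G_{12}U'')$ is then a quasi-isomorphism onto an
algebra with zero differential.
\qed

\end{document}
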